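\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Fa}{\operatorname{Fa}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Hilbert schemes of points, hypersurfaces, and the nef cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

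\begin{abstract}
The nef cone of the Hilbert scheme of $n$ points on a very general surface of degree $d$ in $\PP^3$ is known when $n\geq d-1$. We determine it asymptotically in the remaining range. When $n$ and $d-n$ are large, its nontrivial boundary ray has slope
\[
\frac n2+(1+o(1))\sqrt{\frac{3+\sqrt3}{8}\cdot\frac{n(d-n)}{d}}.
\]
The same formula holds for hypersurfaces of every dimension, with $3+\sqrt3$ replaced by the largest zero of a Laguerre polynomial. For surfaces we also compute the cone exactly when $n=d-2$.

The proof reduces the problem to collinear subschemes and then degenerates the hypersurface, first to quadrics and then to hyperplanes. In the limit we need an asymptotic statement of Nagata type on the Grassmannian of lines, which we prove. A small twist by the components of the special fiber makes the resulting estimate sharp.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
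\tableofcontents

\section*{Introduction}

\subsection{Divisors on Hilbert schemes}
Let $X\subset\PP^N$ be a complex hypersurface of degree $d$, with $N\geq2$. Let $X^{[n]}$ be its Hilbert scheme of $n\geq 2$ points and let $\pi\colon\mathcal Z\to X^{[n]}$ be the universal subscheme. There are numerical divisor classes $h$ and $\delta$ such that
\[
c_1\bigl(\pi_\star\cO_{\mathcal Z}(a)\bigr)=ah-\delta\qquad\text{for all } a\in\mathbb Z.
\]
The class $h$ comes from the symmetric product and is nef. We study the {\it nef slope}
\[
a_n(X)=\inf\{a\in\mathbb R:\ ah-\delta\ \text{is nef on}\ X^{[n]}\}.
\]
If $X$ is a very general surface of degree at least $4$, then $h$ and $\delta$ span the N\'eron--Severi space of $X^{[n]}$, by the Noether--Lefschetz theorem and~\cite{Fog}. The nef cone is then generated by $h$ and $a_n(X)h-\delta$.

\subsection{The problem}
Nef cones of Hilbert schemes of points have been computed for the plane~\cite{LQZ} and for K3 surfaces~\cite{BM}. For surfaces of general type, the basic reference is the work of Bolognese, Huizenga, Lin, Riedl, Schmidt, Woolf, and Zhao~\cite{BHL}. Using Bridgeland stability, they prove that a very general surface of degree $d\geq4$ in $\PP^3$ satisfies
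\[
a_n(X)=\frac{d-3}{2}+\frac nd\qquad\text{for } n\geq d-1.
\]
Their extremal curves come from pencils on smooth plane sections. These have gonality $d-1$, so the construction stops there.

\smallskip
\noindent{\bf Problem.} {\it Determine $a_n(X)$ for a very general $X$ when $n<d-1$.}
\smallskip

Two kinds of upper bound are available in this range. The bundle $\cO(n-1)$ separates subschemes of length $n$, which gives $a_n(X)\leq n-1$, see~\cite{CG}. The nef divisors constructed in~\cite{BHL} contain half of the canonical class, so their slopes exceed $(d-4)/2$ however small $n$ is. In the other direction, collinear points give $a_n(X)\geq(n-1)/2$. For $n\leq d/2$ these bounds leave a factor of about two, and to our knowledge even the leading term has not been determined.

\subsection{Results}
Let $\xi_N$ be the largest zero of the Laguerre polynomial
\[
L^{(1)}_{N-1}(x)=\sum_{i=0}^{N-1}\binom{N}{i+1}\frac{(-x)^i}{i!}.
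\]
For plane curves $\xi_2=2$, and for surfaces $\xi_3=3+\sqrt3$.

\begin{mainthm}\label{thm:A}
Fix $N\geq2$. Let $X\subset\PP^N$ be a very general hypersurface of degree $d\geq 2N-2$ and let $2\leq n\leq d$. Then
\[
a_n(X)=\frac n2+(1+o(1))\sqrt{\frac{\xi_N}{8}\cdot\frac{n(d-n)}{d}}\qquad\text{as }\min(n,d-n)\to\infty .
\]
Moreover, there is a constant $C$, depending only on $N$, such that $\frac{n-1}2\leq a_n(X)\leq\frac n2+C\sqrt n$ for all such $n$ and $d$.
\end{mainthm}

The ratio $n/d$ is unrestricted in this limit. Some generality hypothesis is necessary: if $X$ contains a line, then a pencil of divisors on that line forces $a_n(X)=n-1$.

When $X$ contains no line, every line meets it in a divisor $x_1+\dots+x_d$. Lines together with an ordering of this divisor form a finite cover $L(X)$ of the Grassmannian. Let $\sigma$ be the Pl\"ucker class and let $H_i$ be the hyperplane class pulled back along $x_i$. Define
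\[
t_n(X)=\inf\{t\in\mathbb R:\ (n+t)\sigma-(H_1+\dots+H_n)\ \text{is nef on}\ L(X)\}.
\]
The space $L(X)$ has dimension $2N-2$, independently of $n$. Our second result shows that it governs the Hilbert scheme.

\begin{mainthm}\label{thm:B}
Let $X\subset\PP^N$ be any hypersurface of degree $d$ that contains no line, and let $2\leq n\leq d$. Put $t=t_n(X)$ and
\[
\bar a=\frac{n-1}{2}+\frac{(n-1)\,t}{2(n+t)}.
\]
Then $0\leq t\leq d-n$ and $\bar a\leq a_n(X)\leq\max\{\bar a,\lfloor n/2\rfloor\}$. In particular, $a_n(X)=\bar a$ if $n$ is odd or if $(n-2)t\geq n$.
\end{mainthm}

This gives exact values just below the range treated in~\cite{BHL}.

\begin{maincor}\label{cor:C}
Let $X$ be as in Theorem~\ref{thm:B}. If $n\geq3$ and $2\leq d-n\leq N-1$, then
\[
a_n(X)=\frac{(n-1)(2d-n)}{2d}.
\]
In particular, for a very general surface of degree $d\geq5$ in $\PP^3$, the nef cone of $X^{[d-2]}$ is generated by $h$ and $\frac{(d-3)(d+2)}{2d}h-\delta$.
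\end{maincor}

\subsection{Methods: from hypersurfaces to hyperplanes}
Set $\nu=n(d-n)/d$ and $\rho=\sqrt{\xi_N/2}$. Given Theorem~\ref{thm:B}, the task is to prove that $t_n(X)\sim\rho\sqrt\nu$. There are three ingredients.

\begin{enumerate}
\item[(i)] {\bf Intersection numbers.} The classes $H_i-\sigma$ behave formally like a population of size $d$ with mean zero, from which we draw a sample of size $n$. A central limit calculation shows that the top self-intersection of the class defining $t_n(X)$ changes sign near $t=\rho\sqrt\nu$. This gives the lower bound.

\item[(ii)] {\bf Hyperplanes.} For a union of hyperplanes, the cover $L(X)$ is replaced by blowups of the Grassmannian along Schubert varieties of codimension two. We show that the nef threshold on such a blowup is asymptotically the one predicted by top self-intersection. Predictions of this kind for linear subspaces of projective space were made in~\cite{DHST}. Our proof differentiates sections with respect to the positions of the centers. This technique is due to Ein--K\"uchle--Lazarsfeld~\cite{EKL}, and a first order version appears in Xu's work on Nagata's conjecture~\cite{Xu}.

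\item[(iii)] {\bf Twisting.} A direct degeneration bounds $t_n(X)$ by the threshold of the worst component of the special fiber, and this is too large. We therefore stop at a union of quadrics and twist by the components of the special fiber, as in~\cite{CM}. The twist moves positivity to the components that need it, so that only the average threshold matters.
\end{enumerate}

The closest precedents for this strategy are the papers of Ciliberto--Kouvidakis~\cite{CK} and Ross~\cite{Ross}, which relate the nef cone of the symmetric square of a curve to Nagata's conjecture by degeneration. Collinear points also control measures of irrationality of hypersurfaces~\cite{BDELU}, and Theorem~\ref{thm:B} rests on a similar interpolation principle.

\subsection{Further questions}
Theorem~\ref{thm:A} is asymptotic, and for $n<d-1$ we obtain exact values only in the cases of Corollary~\ref{cor:C}. The natural exact statement is an analogue of Nagata's conjecture.

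\smallskip
\noindent{\bf Question.} {\it If $X$ is very general and $n$ and $d-n$ are large, does the nef class $(n+t_n(X))\sigma-(H_1+\dots+H_n)$ have top self-intersection zero?}
\smallskip

In higher codimension, long secant lines need not exist, and other curves must take their place.

\smallskip
\noindent{\bf Question.} {\it How does the nef slope of a very general complete intersection of large multidegree grow with $n$?}

\subsection{Roadmap}
Section~\ref{sec:lines} introduces the spaces of marked lines. Theorem~\ref{thm:B} is proved in Section~\ref{sec:reduction}, and the lower bound for $t_n(X)$ in Section~\ref{sec:lower}. Section~\ref{sec:nagata} treats hyperplanes and quadrics, and Section~\ref{sec:twist} constructs the twisted degeneration. Theorem~\ref{thm:A} and Corollary~\ref{cor:C} are deduced in Section~\ref{sec:final}.

\subsection{Notation and conventions}
The ground field is $\CC$. The integer $N$ is fixed, $M=N-1$, and all constants may depend on $N$. Divisor classes have real coefficients. A {\it curve in} a projective scheme is a morphism to it from a smooth connected projective curve $T$. Pullbacks are omitted from the notation.

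A finite collection of forms or matrices is {\it generic} if its coefficients are algebraically independent over $\QQ$. This holds outside a countable union of hypersurfaces, and we prove Theorem~\ref{thm:A} for generic $X$. Any two generic collections of the same type are conjugate under $\operatorname{Aut}(\CC)$, so they have the same nef thresholds.

\section{Spaces of marked lines}\label{sec:lines}

\subsection{Tautological classes}
Let $G$ be the Grassmannian of lines in $\PP^N$. It has dimension $2M$. Let $\cS$ be the tautological subbundle, and put $\sigma=c_1(\cS^\vee)$ and $\mathsf c=c_2(\cS^\vee)$. If $\Sigma\subset G$ is a closed subscheme and $T$ is a curve in $G$ whose image is not contained in $\Sigma$, we write $\langle\Sigma,T\rangle$ for the length of the preimage of $\Sigma$ in $T$.

Let $U^e$ be the $e$-fold fiber power of the universal line over $G$, with points $(\ell,x_1,\dots,x_e)$. Set
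\[
w_i=H_i-\sigma,\qquad w_J=\sum_{i\in J}w_i\quad\text{for } J\subset[e]=\{1,\dots,e\}.
\]
The point $x_i$ gives an exact sequence $0\to\cO(-H_i)\to\cS\to\cO(w_i)\to0$. If $\Delta_{ij}$ denotes the divisor $\{x_i=x_j\}$, it follows that
\begin{equation}\label{eq:relations}
w_i^2+\sigma w_i+\mathsf c=0,\qquad \Delta_{ij}=\sigma+w_i+w_j .
\end{equation}
Each class $w_i+\sigma$ is nef, and $w_{[e]}$ is ample relative to $G$.

\subsection{Ordering the zeros of a form}
The product of the equations of $x_1,\dots,x_e$ defines a line subbundle
\[
\cO(-w_{[e]})\subset\Sym^e\cS^\vee\qquad\text{on } U^e.
\]
A form $F$ of degree $e$ on $\PP^N$ defines a section of $\Sym^e\cS^\vee$. Its zero scheme in $G$ is the Fano scheme $\Fa(F)$ of lines on $\{F=0\}$. By a dimension count, this is empty for general $F$ when $e\geq2N-2$.

\begin{definition}
Let $L(F)\subset U^e$ be the closed subscheme on which the section $F$ takes values in $\cO(-w_{[e]})$.
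\end{definition}

Away from $\Fa(F)$, the scheme $L(F)$ parameterizes orderings of the zeros of $F|_\ell$, and it is finite and flat of degree $e!$ over $G$. Over $\Fa(F)$ the points $x_i$ are arbitrary. By construction, $F$ is a section of $\cO(-w_{[e]})$ on $L(F)$ whose zero scheme is the preimage of $\Fa(F)$. So $\cO(w_{[e]})$ is trivial away from $\Fa(F)$, and
\begin{equation}\label{eq:fano}
w_{[e]}\cdot T=-\langle\Fa(F),T\rangle
\end{equation}
for every curve $T$ in $L(F)$ that does not lie over $\Fa(F)$.

Given several forms, we write
\[
L(F_1,\dots,F_k)=L(F_1)\times_G\dots\times_GL(F_k).
\]
If $X=\{F=0\}$ has degree $d$ and contains no line, then $L(X)=L(F)$. In this case $w_{[d]}=0$, and therefore
\begin{equation}\label{eq:residual}
t_n(X)=\inf\{t:\ t\sigma+w_J\ \text{is nef on}\ L(X)\}\qquad\text{for any $J\subset[d]$ with } |J|=d-n.
\end{equation}

\subsection{Specialization}\label{sec:special}
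Ampleness is an open condition on the fibers of a proper morphism, with no flatness hypothesis~\cite[Theorem~1.2.17]{Laz}. Adding small multiples of a relatively ample class gives the following standard consequence. In a projective family over an irreducible base, a class that is nef on one fiber is nef on a very general fiber.

We apply this to the schemes $L(F_1,\dots,F_k)$. If a linear combination of $\sigma$ and the classes $w_i$ is nef for one collection of forms, then it is nef for a generic collection of the same degrees.

\subsection{A Laguerre polynomial}
The class $\mathsf c$ is represented by the lines in a hyperplane. Hence $\int_G\sigma^{2i}\mathsf c^{M-i}$ is the degree of the Grassmannian of lines in $\PP^{i+1}$, which is $(2i)!/(i!\,(i+1)!)$. We obtain
\begin{equation}\label{eq:laguerre}
p(y):=\int_G\exp\Bigl(y\sigma-\frac{\mathsf c}2\Bigr)=\sum_{i=0}^M\frac{(-1/2)^{M-i}\,y^{2i}}{i!\,(i+1)!\,(M-i)!}=\frac{(-1/2)^M}{(M+1)!}\,L_M^{(1)}(2y^2).
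\end{equation}
The zeros of $L^{(1)}_M$ are positive and simple. Thus $p$ is positive to the right of $\rho=\sqrt{\xi_N/2}$ and negative immediately to its left.

\section{Reduction to collinear subschemes}\label{sec:reduction}

\subsection{Setup}
In this section we prove Theorem~\ref{thm:B}. Fix a hypersurface $X$ of degree $d$ with no lines, and an integer $2\leq n\leq d$. We use the following interpolation result of Bernardi--Gimigliano--Id\`a~\cite[Lemma~34]{BGI}.

\begin{lemma}\label{lem:BGI}
Let $Z\subset\PP^N$ be a finite scheme of length at most $2k+1$, over an algebraically closed field of characteristic zero. If $Z$ does not impose independent conditions on forms of degree $k$, then some line meets $Z$ in a scheme of length at least $k+2$.
\end{lemma}

A curve $T$ in $X^{[n]}$ is a subscheme $Z\subset X\times T$ that is finite and flat of degree $n$ over $T$. Let $\pi$ be the projection to $T$. For a coherent sheaf $\mathcal M$ on $Z$, the function $a\mapsto\deg\pi_\star\mathcal M(a)$ is affine linear by Riemann--Roch. Its slope is the degree of $\cO(1)$ on the one-cycle of $\mathcal M$, so it is nondecreasing. We extend it to real $a$ and denote it by $\deg_a\mathcal M$. In this notation $(ah-\delta)\cdot T=\deg_a\cO_Z$.

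\subsection{Proof of Theorem~\ref{thm:B}}
Put $\tau=n+t$ and $h_m=H_1+\dots+H_m$. The definition of $\bar a$ can be rewritten as
\begin{equation}\label{eq:abar}
(n-1-\bar a)\,\tau=\binom n2 .
\end{equation}

\noindent{\sc Step I. Elementary bounds.}
On $L(X)$ we have $h_d=d\sigma$, and every $H_i$ is nef. Hence $\tau\leq d$. Now take a curve in $L(X)$ with $\sigma\cdot T>0$, and permute the markings so that $H_1\cdot T\geq\dots\geq H_d\cdot T$. Then $h_n\cdot T\geq n\,\sigma\cdot T$, so $\tau\geq n$. This proves $0\leq t\leq d-n$.

\smallskip
\noindent{\sc Step II. Collinear families.}
A curve $T$ in $L(X)$ gives a ruled surface over $T$ with sections $x_1,\dots,x_d$. The divisor $Z_m=x_1+\dots+x_m$ on this surface is a flat family of subschemes of $X$. Its structure sheaf has a filtration with quotients $\cO_{x_j}(-x_1-\dots-x_{j-1})$. By~\eqref{eq:relations},
\begin{equation}\label{eq:collinear}
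\deg_a\cO_{Z_m}=\Bigl(a\,h_m-\sum_{i<j\leq m}\Delta_{ij}\Bigr)\cdot T=\Bigl(\binom m2\sigma-(m-1-a)\,h_m\Bigr)\cdot T .
\end{equation}
Take $m=n$. If $a<\bar a$, then $\binom n2/(n-1-a)<\tau$ by~\eqref{eq:abar}, so~\eqref{eq:collinear} is negative for some $T$. Therefore $a_n(X)\geq\bar a$.

\smallskip
\noindent{\sc Step III. Finding a line.}
Set $k=\lfloor n/2\rfloor$ and $a=\max\{\bar a,k\}$. Let $Z\subset X\times T$ be any curve in $X^{[n]}$. We must prove that $\deg_a\cO_Z\geq0$, and we may replace $T$ by a finite cover.

If the geometric generic fiber of $Z$ imposes independent conditions on forms of degree $k$, then $\pi_\star\cO_Z(k)$ is generically generated by global sections. In this case $\deg_a\cO_Z\geq\deg_k\cO_Z\geq0$.

Otherwise Lemma~\ref{lem:BGI} provides a line $\ell$ meeting this fiber in a scheme of length $m\geq k+2$. After a finite cover, $\ell$ and the points of $\ell\cap X$ are defined over $\CC(T)$. They determine a map $T\to L(X)$, and we order the points so that the closure of the length $m$ scheme is $Z_m$. We have an exact sequence
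\[
0\to\mathcal I\to\cO_Z\to\cO_{Z_m}\to0,
\]
where $\pi_\star\mathcal I$ is locally free of rank $r=n-m\leq k-1$. We estimate the two outer terms.

\smallskip
\noindent{\sc Step IV. The collinear part.}
We claim that $\deg_{\bar a}\cO_{Z_m}\geq r\,\sigma\cdot T$. If $m-1\leq\bar a$, this follows from~\eqref{eq:collinear}, since $h_m$ is nef and $\binom m2\geq r$. If $m-1>\bar a$, we use $h_m\cdot T\leq h_n\cdot T\leq\tau\,\sigma\cdot T$ together with
\[
\binom m2-(m-1-\bar a)\tau=\binom m2-\binom n2+r\tau\geq-r(n-1)+rn=r.
\]
The equality here is~\eqref{eq:abar}. This proves the claim.

\smallskip
\noindent{\sc Step V. The residual part.}
We claim that $\deg_k\mathcal I\geq-r\,\sigma\cdot T$, and we may assume $r>0$. Let $\mathcal K\subset H^0(\PP^N,\cO(1))\otimes\cO_T$ be the bundle of linear forms vanishing on the line. Consider the multiplication maps
\[
\mathcal K\otimes H^0(\PP^N,\cO(j-1))\to\pi_\star\mathcal I(j),\qquad j\geq1.
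\]
At the generic point of $T$, dehomogenize by a linear form that is invertible on $Z$. The images become an increasing chain of nonzero subspaces of the $r$-dimensional module $\mathcal I$, and the first of them generates $\mathcal I$. If two consecutive images agree, they form a submodule, which must be all of $\mathcal I$. So the map is generically surjective for $j\geq r$, and in particular for $j=k$.

The bundle $\mathcal K$ has rank $N-1$ and determinant $\cO(-\sigma)$, and its dual is globally generated. Hence $\mathcal K(\sigma)\cong\bigwedge^{N-2}\mathcal K^\vee$ is globally generated. It follows that $\pi_\star\mathcal I(k)\otimes\cO(\sigma)$ is generically generated by global sections, which proves the claim.

Adding the two estimates gives $\deg_a\cO_Z\geq\deg_{\bar a}\cO_{Z_m}+\deg_k\mathcal I\geq0$. For the last assertion of the theorem, note that $\bar a\geq(n-1)/2$ always, and that $\bar a\geq n/2$ exactly when $(n-2)t\geq n$. \qed

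\section{Intersection numbers and the lower bound}\label{sec:lower}

\subsection{A central limit calculation}
The lower bound needs no generality assumption. Recall that $\nu=n(d-n)/d$. This tends to infinity exactly when $\min(n,d-n)$ does.

\begin{proposition}\label{prop:lower}
For hypersurfaces $X$ containing no line, we have $\liminf_{\nu\to\infty}t_n(X)/\sqrt\nu\geq\rho$.
\end{proposition}

\begin{proof}
Let $J\subset[d]$ have size $d-n$. We show that for fixed $y$,
\begin{equation}\label{eq:clt}
\frac1{d!\,\nu^{M}}\int_{L(X)}\exp\bigl(y\sqrt\nu\,\sigma+w_J\bigr)\longrightarrow p(y).
\end{equation}
This suffices. Indeed, for $y$ slightly smaller than $\rho$ the limit is negative, so $y\sqrt\nu\,\sigma+w_J$ is eventually not nef, and we conclude by~\eqref{eq:residual}.

By~\eqref{eq:relations} and the vanishing of $w_{[d]}$, the power sums of the $w_i$ have the form $\sum_iw_i^j=d\,m_j$. Here the classes $m_j$ on $G$ are independent of $d$, and are given by
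\[
m_0=1,\qquad m_1=0,\qquad m_j=-\sigma m_{j-1}-\mathsf c\,m_{j-2}.
\]
In particular $m_2=-\mathsf c$. Define polynomials $\kappa_j(q)$ by $\log(1-q+qe^w)=\sum_{j\geq1}\kappa_j(q)w^j/j!$. For $j\geq2$, the polynomial $\kappa_j$ has degree at most $j$ and is divisible by $\kappa_2=q(1-q)$. With $q=z/(1+z)$, we have
\begin{equation}\label{eq:gen}
\sum_{I\subset[d]}z^{|I|}e^{w_I}=\prod_{i=1}^d(1+ze^{w_i})=(1+z)^d\exp\Bigl(d\sum_{j\geq2}\kappa_j(q)\frac{m_j}{j!}\Bigr).
\end{equation}

By symmetry, we may replace $e^{w_J}$ in~\eqref{eq:clt} by its average over all subsets of size $d-n$. This average is the coefficient of $z^{d-n}$ in~\eqref{eq:gen}, divided by $\binom dn$. In terms of falling factorials, this operation sends
\[
(1+z)^d\,q^i(1-q)^{i'}\longmapsto\frac{(d-n)_i\,(n)_{i'}}{(d)_{i+i'}}\qquad(i+i'\leq d).
\]
Expand the exponential in~\eqref{eq:gen}, and consider a term of codimension $l\leq2M$ that is a product of $b$ factors. Its coefficient is $d^b$ times a fixed polynomial in $q$ divisible by $q^b(1-q)^b$, so it contributes $O(\nu^b)$. We have $b\leq l/2$, with equality only when every factor has $j=2$. In that case the contribution is $(1+o(1))\,\nu^b(-\mathsf c/2)^b/b!$.

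Thus, after its codimension $l$ part is divided by $\nu^{l/2}$, the average of $e^{w_J}$ converges to $e^{-\mathsf c/2}$. Since $L(X)\to G$ is flat of degree $d!$, this gives~\eqref{eq:clt}.
\end{proof}

\section{Estimates of Nagata type}\label{sec:nagata}

\subsection{Differentiating in the parameters}
The goal of this section is to bound how often a curve in $G$ can meet many subschemes in general position. A divisor through these subschemes gives such a bound, unless it contains the curve. The next lemma, in the style of~\cite{EKL}, removes this exception at a controlled cost.

Let $\Sigma_1,\dots,\Sigma_k\subset G$ be closed subschemes with ideal sheaves $I_1,\dots,I_k$. Fix positive integers $D$ and $\mu$, and put
\[
V_j^{\,l}=H^0(G,I_j^{\,l}(D\sigma))\subset H^0(G,\cO(D\sigma)),
\]
where $I_j^{\,l}=\cO_G$ for $l\leq0$. For $\gamma\in\GL_{N+1}^k$, let $V(\gamma)=\bigcap_j\gamma_jV_j^{\mu}$.

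\begin{lemma}\label{lem:diff}
Suppose that $\dim V(\gamma)$ attains its minimum at $\gamma^0$, and that this minimum is positive. Then for every $x\in G$ there are integers $o_j\geq0$ with $\sum_j o_j\leq2D$, and a section
\[
f\in\bigcap_j\gamma^0_jV_j^{\mu-o_j}\qquad\text{with } f(x)\neq0.
\]
\end{lemma}

\begin{proof}
The spaces $V(\gamma)$ form a vector bundle near $\gamma^0$. Choose a local holomorphic section $\varphi$ with $\varphi(\gamma^0)\neq0$. Replace $\varphi(\gamma)$ by $g\,\varphi(g^{-1}\gamma)$, where $g=\gamma_1(\gamma_1^0)^{-1}$ acts diagonally. This is again a section of the bundle, and it satisfies $\varphi(g\gamma^0)=g\,\varphi(\gamma^0)$ for all $g$ near the identity.

In a standard affine chart of $G$ centered at $x$, the Pl\"ucker coordinates have degree at most $2$. So $\varphi(\gamma^0)$ vanishes to order at most $2D$ at $x$. The map $g\mapsto g^{-1}x$ is a submersion, so the function $\gamma\mapsto\varphi(\gamma)(x)$ vanishes to order at most $2D$ at $\gamma^0$, already along the diagonal orbit. Choose local coordinates on each factor of $\GL_{N+1}^k$. Then some partial derivative $f$ of $\varphi$ at $\gamma^0$, of total order at most $2D$, is nonzero at $x$. Let $o_j$ be its order in the coordinates of the $j$th factor.

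For each $j$, we can write $\varphi(\gamma)=\gamma_j\,v(\gamma)$ with $v(\gamma)$ in the fixed vector space $V_j^\mu$. All derivatives of $v$ lie in this space. The Lie algebra of $\GL_{N+1}$ acts by differential operators of order one, so it maps $V_j^{\,l}$ to $V_j^{\,l-1}$. The Leibniz rule now gives $f\in\gamma_j^0V_j^{\mu-o_j}$.
\end{proof}

\subsection{The order of magnitude}
Let $r\geq2$ and $A\geq1$ be integers. We say that $\Sigma\subset G$ has {\it type $(r,A)$} if it is cut out by sections of $\cO(A\sigma)$ and imposes at most $AD^{2M-r}$ conditions on sections of $\cO(D\sigma)$, for all $D\geq1$. A subscheme has this property for some $A$ if and only if its codimension is at least $r$.

\begin{proposition}\label{prop:crude}
There is a constant $C=C(r,A)$ with the following property. Let $\Sigma_1,\dots,\Sigma_k$ be general translates of subschemes of type $(r,A)$. Then at most $M$ of them pass through any point, and every curve $T$ in $G$ satisfies
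\[
\sum_j\langle\Sigma_j,T\rangle\leq Ck^{1/r}\,\sigma\cdot T,
\]
where the sum runs over those $\Sigma_j$ that do not contain the image of $T$.
\end{proposition}

\begin{proof}
The first assertion follows from Kleiman's transversality theorem. We have $h^0(G,\cO(D\sigma))\geq D^{2M}/(2M)!$. Let $D$ be the least integer with $D^r>(2M)!\,Ak$. For any choice of translates there is then a nonzero section of $\cO(D\sigma)$ vanishing on all of them.

Apply Lemma~\ref{lem:diff} with $\mu=1$ and with $x$ in the image of $T$. We get a section that is not identically zero on $T$ and that vanishes on all but at most $2D$ of the $\Sigma_j$. Those on which it vanishes contribute at most $MD\,\sigma\cdot T$ in total. Each of the others contributes at most $A\,\sigma\cdot T$. The sum is therefore at most $(M+2A)D\,\sigma\cdot T$.
\end{proof}

\subsection{Hyperplanes}
Let $P_1,\dots,P_k$ be generic linear forms. The Fano scheme $\Fa(P_j)$ is smooth of codimension two and has class $\mathsf c$. The space $L(P_j)$ is the blowup of $G$ along it, and the class $w_1$ on $L(P_j)$ is $-E_j$, where $E_j$ is the exceptional divisor.

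The centers meet transversally, so locally they are defined by disjoint pairs of coordinates. Consequently $W=L(P_1,\dots,P_k)$ is smooth and birational to $G$, and an intersection of powers of the ideals of the centers equals their product. Put $E=\sum_jE_j$ and
\[
\theta_k=\inf\{t:\ t\sigma-E\ \text{is nef on}\ W\},\qquad\theta_0=0 .
\]

\begin{proposition}\label{prop:sharp}
We have $\limsup_{k\to\infty}\theta_k/\sqrt k\leq\rho$.
\end{proposition}

\begin{proof}
{\sc Step I. A first bound.}
Let $T$ be a curve in $W$. It lies over at most $M$ of the centers. For these we have $E_j\cdot T\leq\sigma\cdot T$, since $\sigma-E_j$ is nef. For the others, $E_j\cdot T=\langle\Fa(P_j),T\rangle$. By Proposition~\ref{prop:crude}, there is a constant $C_0$ such that
\begin{equation}\label{eq:C0}
\theta_k\leq C_0\sqrt k\qquad\text{for all }k.
\end{equation}

\noindent{\sc Step II. Big classes are nearly nef.}
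We claim that if $t$ is rational and $t\sigma-E$ is big, then
\begin{equation}\label{eq:bignef}
\theta_k\leq t+C_0\sqrt{2t+1}.
\end{equation}
Write $t=D/\mu$, with $D\sigma-\mu E$ effective. Then some nonzero section of $\cO(D\sigma)$ vanishes to order $\mu$ along every center. The centers are generic translates of one subscheme defined over $\QQ$, so Lemma~\ref{lem:diff} applies.

Given a curve $T$ in $W$, choose $x$ in its image in $G$. The lemma gives an effective divisor in the class $D\sigma-\sum_j\max(\mu-o_j,0)E_j$ that does not contain $T$. Therefore
\[
E\cdot T\leq t\,\sigma\cdot T+\sum_j\beta_j\,E_j\cdot T,\qquad\beta_j=\min(1,o_j/\mu).
\]
The vector $(\beta_j)$ lies in $[0,1]^k$ and its entries sum to at most $2t$. It is thus a convex combination of indicator vectors of subsets of size at most $\lceil2t\rceil$. Applying~\eqref{eq:C0} to each of these subsets proves~\eqref{eq:bignef}.

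\smallskip
\noindent{\sc Step III. The volume at the threshold.}
Let $R_k(t)=\int_W\exp(t\sigma-E)$. The pushforward of $e^{-E_j}$ to $G$ is $1-\mathsf c/2+\cdots$, where the omitted terms have codimension at least three. By transversality,
\[
R_k(t)=\int_Ge^{t\sigma}\,(1-\mathsf c/2+\cdots)^k .
\]
Hence the polynomials $k^{-M}R_k(y\sqrt k)$ converge to $p(y)$ coefficient by coefficient.

We use Siu's inequality~\cite[Theorem~2.2.15]{Laz}: if $A$ and $B$ are nef classes on a projective variety of dimension $m$, and $A^m>mA^{m-1}B$, then $A-B$ is big. Take $A=\theta_k\sigma-E$ and $B=\epsilon\sqrt k\,\sigma$. It shows that $(\theta_k-\epsilon\sqrt k)\sigma-E$ is big whenever
\[
R_k(\theta_k)>\epsilon\sqrt k\,R_k'(\theta_k).
\]

Suppose the proposition is false. By~\eqref{eq:C0}, a subsequence of $\theta_k/\sqrt k$ converges to some $y>\rho$. Since $p(y)>0$, there is an $\epsilon>0$ with $p(y)>\epsilon p'(y)$. The displayed inequality then holds for large $k$ in the subsequence. As bigness is open, we may apply~\eqref{eq:bignef} with a rational $t\leq\theta_k-\epsilon\sqrt k$. This gives $\epsilon\sqrt k=O(k^{1/4})$, a contradiction.
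\end{proof}

\subsection{Quadrics}
We record the consequences that are used in the next section.

\begin{corollary}\label{cor:quadrics}
Let $Q_1,\dots,Q_k$ be generic quadratic forms. Let $T$ be a curve in $L(Q_1,\dots,Q_k)$ whose general line lies on none of the quadrics. Let $v_j$ and $v_j'$ be the degrees on $T$ of the two classes $w_1,w_2$ from $L(Q_j)$, taken in either order. Then, for a constant $C$ independent of $k$ and $T$:
\begin{enumerate}
\item[(i)] $\sum_jv_j\geq-\theta_k\,\sigma\cdot T$;
\item[(ii)] $\sum_j(v_j+v_j')\geq-Ck^{1/3}\,\sigma\cdot T$;
\item[(iii)] $\sum_j(|v_j|+|v_j'|)\leq Ck^{1/2}\,\sigma\cdot T$.
\end{enumerate}
\end{corollary}

\begin{proof}
Specialize $Q_j$ to $P_j^2$. Remembering one marked point from each factor maps the reduced scheme underlying $L(P_1^2,\dots,P_k^2)$ to $W$. The nef class $\theta_k\sigma-E$ pulls back to $\theta_k\sigma$ plus the sum of the chosen classes $w_i$. Now (i) follows from Section~\ref{sec:special}.

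Smooth quadrics are translates of one another, and their Fano schemes have codimension three or are empty. So (ii) follows from~\eqref{eq:fano} and Proposition~\ref{prop:crude}.

Finally,~\eqref{eq:fano} gives $v_j+v_j'\leq0$, and hence $|v_j|+|v_j'|\leq-2\min(v_j,v_j')$. So (iii) follows from (i) and~\eqref{eq:C0}.
\end{proof}

\section{The twisted degeneration}\label{sec:twist}

\subsection{Overview}
Fix an even integer $e\geq2N$. In this section constants may depend on $e$. For $J\subset[e]$, set
\[
\nu_J=\frac{|J|\,(e-|J|)}{e-1}.
\]
If $J$ is nonempty and proper, then $\nu_J\geq1$.

When a form of degree $e$ degenerates to a product $Q_1\cdots Q_{e/2}$ of quadrics, its zeros on a line are distributed among the factors. The distribution is recorded by an {\it assignment}, meaning a two-to-one map $\alpha\colon[e]\to[e/2]$. We call a quadric {\it split} by $\alpha$ if exactly one of its two indices lies in $J$, and we write $b(\alpha)$ for the number of split quadrics.

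By Corollary~\ref{cor:quadrics}, the split quadrics account for most of the negativity of $w_J$. The mean of $b(\alpha)$ is $\nu_J$, but its maximum can be nearly twice as large. We will construct a class that is trivial on the general fiber and is approximately $(b(\alpha)-\nu_J)\sigma$ on the part of the special fiber indexed by $\alpha$. The construction depends on the following identity.

\begin{lemma}\label{lem:eigen}
For every assignment $\alpha$, we have
\[
\sum_{i<j}\bigl(b(\alpha)-b(\alpha\circ(ij))\bigr)=2(e-1)\bigl(b(\alpha)-\nu_J\bigr).
\]
\end{lemma}

\begin{proof}
For $u\neq v$, let $\chi_{uv}(\alpha)$ be $1$ if $\alpha(u)=\alpha(v)$ and $0$ otherwise. For fixed $u$ we have $\sum_{l\neq u}\chi_{ul}=1$. Only the transpositions $(ul)$ and $(vl)$ with $l\neq u,v$ can change $\chi_{uv}$. Therefore
\[
\sum_{i<j}\bigl(\chi_{uv}(\alpha)-\chi_{uv}(\alpha\circ(ij))\bigr)=\sum_{l\neq u,v}(2\chi_{uv}-\chi_{lv}-\chi_{ul})(\alpha)=2(e-1)\chi_{uv}(\alpha)-2.
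\]
Since $b=\sum_{u\in J,\,v\notin J}\chi_{uv}$, the lemma follows by summing over $u$ and $v$.
\end{proof}

\subsection{A single form}
Choose generic forms $Q_1,\dots,Q_{e/2},F_\infty$ of degrees $2,\dots,2,e$, and consider the pencil
\[
F_s=Q_1\cdots Q_{e/2}+sF_\infty .
\]
Let $B\subset\mathbb A^1$ be an open neighborhood of $0$ such that $\Fa(F_s)$ is empty for $s\in B\smallsetminus\{0\}$.

Let $G^\circ\subset G$ be the open set of lines on which $F_0$ has only simple zeros, apart from at most one double zero at which $F_\infty$ does not vanish. Let $\Sigma$ be its complement, with the reduced structure. For a fixed line, the collections of forms that violate this condition have codimension two. Hence $\Sigma$ has codimension at least two.

The scheme $L(F_0)$ is finite, flat and generically \'etale over $G^\circ$, so it is reduced there. It is the union of closed subschemes $Y_\alpha$ indexed by assignments, where $Y_\alpha$ is the copy of $L(Q_1,\dots,Q_{e/2})|_{G^\circ}$ on which $x_i$ is a zero of $Q_{\alpha(i)}$.

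\begin{proposition}\label{prop:model}
For each $J\subset[e]$, there are a projective morphism $\cY\to U^e\times B$, a $\QQ$-line bundle $\Psi$ on $\cY$, and a constant $C$ with the following properties.
\begin{enumerate}
\item[(i)] For $s\neq0$, the fiber $\cY_s$ is $L(F_s)$, and $\Psi$ is trivial on it. The fiber $\cY_0$ agrees with $L(F_0)$ over $G^\circ$.
\item[(ii)] The class $\Psi+C\sigma$ is nef on $\cY_0$.
\item[(iii)] If $T$ is a curve in $\cY_0$ whose generic point maps to $Y_\alpha$, then
\[
\Psi\cdot T\geq(b(\alpha)-\nu_J)\,\sigma\cdot T-C\sum_{i=1}^e|w_i\cdot T|-C\,\langle\Sigma,T\rangle .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal L\subset U^e\times B$ be the family of the schemes $L(F_s)$. Let $\mathcal L^\circ$ be the complement in $\mathcal L$ of the preimage of $\Sigma\times\{0\}$.

\smallskip
\noindent{\sc Step I. The local structure.}
We claim that each $Y_\alpha$ is a Cartier divisor on $\mathcal L^\circ$. Consider a point of $Y_\alpha$. If the $x_i$ are distinct, or if the double zero belongs to a single quadric, then no other $Y_{\alpha'}$ passes through the point. There $Y_\alpha$ is defined by $s$.

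Otherwise $x_i=x_j$ for a unique pair $i<j$, with $\alpha(i)\neq\alpha(j)$. Exactly two of the subschemes pass through the point, namely $Y_\alpha$ and $Y_{\alpha\circ(ij)}$. Work analytically, with a coordinate $z$ along the lines. Let $\zeta$ be the difference of the nearby zeros of $Q_{\alpha(i)}$ and $Q_{\alpha(j)}$, viewed as a local function on $G$. By Weierstrass preparation, $F_s$ is a unit times a monic quadratic polynomial in $z$. Its discriminant is $\zeta^2+s\upsilon$, and $\upsilon$ is a unit because $F_\infty$ does not vanish at the double zero. With $y=z(x_i)-z(x_j)$, the space $\mathcal L^\circ$ is therefore locally the hypersurface
\[
(y-\zeta)(y+\zeta)=s\upsilon\qquad\text{in } G\times B\times\mathbb A^1.
\]
The two subschemes are defined by $y-\zeta$ and $y+\zeta$. This proves the claim.

The same equations show that $\sum_\alpha Y_\alpha=\operatorname{div}(s)$. They also show that $Y_{\alpha\circ(ij)}$ restricts to $\Delta_{ij}$ on $Y_\alpha$ when $\alpha(i)\neq\alpha(j)$, and that all the remaining $Y_{\alpha'}$ are disjoint from $Y_\alpha$.

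\smallskip
\noindent{\sc Step II. The twist.}
Consider the invertible ideal sheaf $\mathcal J=\cO(-\sum_\alpha b(\alpha)Y_\alpha)$ on $\mathcal L^\circ$. Adding $b(\alpha)\operatorname{div}(s)$ to its divisor and using Step I, we obtain
\begin{equation}\label{eq:twist}
\mathcal J|_{Y_\alpha}\cong\cO\Bigl(\sum_{i<j}\bigl(b(\alpha)-b(\alpha\circ(ij))\bigr)\Delta_{ij}\Bigr).
\end{equation}
The right side is restricted from $U^e$. By~\eqref{eq:relations} and Lemma~\ref{lem:eigen}, its class is $2(e-1)(b(\alpha)-\nu_J)\sigma$ plus a linear combination of the $w_i$, with coefficients bounded in terms of $e$.

\smallskip
\noindent{\sc Step III. Extension over $\Sigma$.}
Extend $\mathcal J$ to a coherent ideal sheaf on $\mathcal L$, and let $\cY$ be its blowup. The map $\cY\to\mathcal L$ is an isomorphism over $\mathcal L^\circ$. The bundle $\cO_\cY(1)=\mathcal J\cO_\cY$ is ample relative to $\mathcal L$, so $\cO_\cY(1)+m\,w_{[e]}$ is ample relative to $G\times B$ for some large $m$. Define
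\[
\Psi=\frac{1}{2(e-1)}\bigl(\cO_\cY(1)+m\,w_{[e]}\bigr).
\]
Relative ampleness gives (ii). The bundle $\cO(w_{[e]})$ is trivial on $\mathcal L^\circ$, and $\mathcal J$ is trivial where $s\neq0$. This gives (i).

Let $\overline Y_\alpha$ be the closure of $Y_\alpha$ in $\cY_0$. On $\overline Y_\alpha$, the line bundle $2(e-1)\Psi$ is isomorphic to the right side of~\eqref{eq:twist} away from the preimage of $\Sigma$. The poles of this isomorphism and of its inverse are cleared by a fixed power of the ideal of $\Sigma$. So the degrees of the two bundles on $T$ differ by at most a constant times $\langle\Sigma,T\rangle$. Together with Step II, this gives (iii).
\end{proof}

All generic pencils of this kind are conjugate under $\operatorname{Aut}(\CC)$. So $C$ can be chosen to depend only on $e$ and $N$. Likewise, $\Sigma$ has type $(2,A)$ for some $A$ depending only on $e$ and $N$.

\subsection{Many forms}
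We now degenerate many forms at once. The twist enters with a small coefficient, which makes its error terms negligible.

\begin{proposition}\label{prop:many}
For every $\rho'>\rho$ there is a constant $C=C(e,\rho')$ with the following property. Let $F_1,\dots,F_k$ be generic forms of degree $e$, let $J_1,\dots,J_k$ be nonempty proper subsets of $[e]$, and put $\bar\nu=\sum_j\nu_{J_j}$. Then
\[
\bigl(\rho'\sqrt{\bar\nu}+C\bar\nu^{1/3}\bigr)\sigma+\sum_{j=1}^kw_{J_j}
\]
is nef on $L(F_1,\dots,F_k)$, where $w_{J_j}$ is pulled back from the $j$th factor.
\end{proposition}

\begin{proof}
We may assume $k\geq1$, so that $1\leq k\leq\bar\nu$. Below, $C$ denotes constants depending only on $N$, $e$ and $\rho'$. By Proposition~\ref{prop:sharp},
\begin{equation}\label{eq:theta}
\theta_b\leq\rho'\sqrt b+C\qquad\text{for all } b\geq0.
\end{equation}

\noindent{\sc Step I. The family.}
Choose $k$ pencils as above, with all of their forms jointly generic. Translate them by matrices whose entries are algebraically independent over the coefficients of these forms. The forms remain jointly generic, and Proposition~\ref{prop:crude} now applies to the associated subschemes $\Sigma_1,\dots,\Sigma_k$.

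Let $(\cY_j,\Psi_j)$ be given by Proposition~\ref{prop:model} for the $j$th pencil and the subset $J_j$, over a common base $B$. Let $\cY$ be the fiber product of the $\cY_j$ over $G\times B$. Put
\[
\lambda=\frac{\rho'}{2\sqrt{\bar\nu}},\qquad \Omega=\sum_{j=1}^k\bigl(w_{J_j}+\lambda\Psi_j\bigr).
\]
For $s\neq0$, the class $\Omega$ restricts to $\sum_jw_{J_j}$ on $\cY_s$. By Section~\ref{sec:special}, it suffices to prove that
\begin{equation}\label{eq:goal}
\Omega\cdot T\geq-\bigl(\rho'\sqrt{\bar\nu}+C\bar\nu^{1/3}\bigr)\,\sigma\cdot T
\end{equation}
for every curve $T$ in the special fiber $\cY_0$.

\smallskip
\noindent{\sc Step II. Exceptional indices.}
The image of $T$ lies in $\Sigma_j$ for at most $M$ indices $j$. The classes $w_{J_j}+e\sigma$ and $\Psi_j+C\sigma$ are nef on $\cY_0$, and $\lambda\leq\rho'/2$. These indices therefore contribute at least $-C\,\sigma\cdot T$ to $\Omega\cdot T$.

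Write $\sum'$ for the sum over the other indices. For each of these, the generic point of $T$ maps to some $Y_{\alpha_j}$. Hence $T$ maps to $L(Q)$ for each quadric $Q$ of the $j$th pencil, and its general line does not lie on $Q$. There are at most $ek/2$ such quadrics in all. Let $b=\sum'b(\alpha_j)$ be the number of them that are split.

\smallskip
\noindent{\sc Step III. The two estimates.}
The sum $\sum'w_{J_j}$ contains one of the two classes of each split quadric. It contains both or neither of the classes of every other quadric. Parts (i) and (ii) of Corollary~\ref{cor:quadrics}, together with~\eqref{eq:theta}, give
\[
{\sum}'\,w_{J_j}\cdot T\geq-\bigl(\rho'\sqrt b+Ck^{1/3}\bigr)\,\sigma\cdot T .
\]
Next, sum the inequalities of Proposition~\ref{prop:model}(iii). The terms $|w_i\cdot T|$ are controlled by Corollary~\ref{cor:quadrics}(iii), and the terms $\langle\Sigma_j,T\rangle$ by Proposition~\ref{prop:crude}. We find
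\[
{\sum}'\,\Psi_j\cdot T\geq\bigl(b-\bar\nu-C\sqrt k\bigr)\,\sigma\cdot T .
\]

\noindent{\sc Step IV. Conclusion.}
Since $k\leq\bar\nu$, the number $\lambda\sqrt k$ is bounded. Combining the estimates,
\[
\Omega\cdot T\geq-\bigl(\rho'\sqrt b-\lambda(b-\bar\nu)+C\bar\nu^{1/3}\bigr)\,\sigma\cdot T .
\]
The concave function $\rho'\sqrt b$ has derivative $\lambda$ at $b=\bar\nu$. Hence $\rho'\sqrt b-\lambda(b-\bar\nu)\leq\rho'\sqrt{\bar\nu}$ for every $b\geq0$, and~\eqref{eq:goal} follows.
\end{proof}

\section{Proofs of the main results}\label{sec:final}

\subsection{Proof of Theorem~\ref{thm:A}}
Let $X$ be a generic hypersurface of degree $d\geq2N-2$. It contains no line. Fix an even integer $e\geq2N$ and a real number $\rho'>\rho$, and suppose that $d\geq e$.

\smallskip
\noindent{\sc Step I. Breaking into pieces of bounded degree.}
Specialize the equation of $X$ to a product $F=F_1\cdots F_qF_*$ of generic forms, where each $F_j$ has degree $e$ and $e\leq\deg F_*<2e$. None of the factors vanishes on a line. As a set, $L(F)$ is therefore a union of copies of $L(F_1,\dots,F_q,F_*)$, one for each way of distributing the markings among the factors.

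Let $J\subset[d]$ have size $d-n$. On each copy, $J$ breaks into subsets $J_1,\dots,J_q,J_*$, and
\[
w_J=w_{J_1}+\dots+w_{J_q}+w_{J_*}.
\]
The class $w_{J_*}+2e\sigma$ is nef. If $J_j$ is empty or full, then $w_{J_j}=0$ and $\nu_{J_j}=0$. The function $xy/(x+y)$ is concave and homogeneous of degree one on the nonnegative quadrant, hence superadditive. It follows that
\[
\sum_{j=1}^q\nu_{J_j}=\frac e{e-1}\sum_{j=1}^q\frac{|J_j|\,(e-|J_j|)}{e}\leq\frac{e}{e-1}\,\nu .
\]

\noindent{\sc Step II. The threshold on $L(X)$.}
On each copy, apply Proposition~\ref{prop:many} to the factors for which $J_j$ is nonempty and proper. By Section~\ref{sec:special} and~\eqref{eq:residual}, we obtain
\begin{equation}\label{eq:upper}
t_n(X)\leq\rho'\sqrt{\frac{e}{e-1}\,\nu}+C\bigl(1+\nu^{1/3}\bigr),
\end{equation}
where $C$ depends only on $N$, $e$ and $\rho'$. Let $\nu\to\infty$, and then let $e\to\infty$ and $\rho'\to\rho$. This gives $\limsup t_n(X)/\sqrt\nu\leq\rho$. With Proposition~\ref{prop:lower}, we conclude that
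\[
t_n(X)=(\rho+o(1))\sqrt\nu\qquad\text{as }\nu\to\infty.
\]

\noindent{\sc Step III. Return to the Hilbert scheme.}
Write $t=t_n(X)$. Theorem~\ref{thm:B} gives $\bar a\leq a_n(X)\leq\bar a+1/2$. Since $\nu\leq n$, we have $n\to\infty$ and $t/n\to0$ as $\nu\to\infty$. Therefore
\[
a_n(X)=\frac n2+\frac{(n-1)\,t}{2(n+t)}+O(1)=\frac n2+(1+o(1))\,\frac\rho2\sqrt\nu .
\]
As $\rho^2/4=\xi_N/8$, this is the asymptotic formula.

For the uniform estimate, Theorem~\ref{thm:B} gives $(n-1)/2\leq a_n(X)\leq(n+t)/2$. If $d\geq2N$, then~\eqref{eq:upper} with $e=2N$ and $\rho'=\rho+1$ shows that $t\leq C\sqrt n$. If $d<2N$, then $t\leq d-n<2N$. \qed

\subsection{Proof of Corollary~\ref{cor:C}}
Put $m=d-n$ and fix a point $x\in X$. The lines through $x$ form a $\PP^{N-1}$. Those having contact of order at least $m$ with $X$ at $x$ are cut out by $m-1\leq N-2$ equations, so they include a complete curve. After a finite cover, we get a curve $T$ in $L(X)$ with $\sigma\cdot T>0$, on which the last $m$ markings are constantly equal to $x$. Thus
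\[
(H_1+\dots+H_n)\cdot T=d\,\sigma\cdot T.
\]
This gives $t_n(X)\geq m$, and equality holds by Theorem~\ref{thm:B}.

Since $m\geq2$ and $n\geq3$, either $n$ is odd or $(n-2)m\geq n$. Theorem~\ref{thm:B} now gives
\[
a_n(X)=\frac{n-1}2+\frac{(n-1)(d-n)}{2d}=\frac{(n-1)(2d-n)}{2d}.
\]
The statement about surfaces is the case $N=3$ and $n=d-2$. \qed

\end{document}
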